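\documentclass[12pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[DIV15]{typearea}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathbf{1}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{\large \bf A short proof of the almost sure invariance principle\\
for unbounded functions of expanding maps}
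\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Dedecker, Gou\"ezel and Merlev\`ede established the weak invariance
principle, a bounded law of the iterated logarithm in series form, and
the almost sure invariance principle for unbounded piecewise monotonic
functions of two families of interval maps: uniformly expanding maps,
and maps with a neutral fixed point. We reprove all these statements,
under the same hypotheses, by one short argument covering both
families. Apart from the known estimates for the transfer operator on
functions of bounded variation, the proof uses only classical tools,
chiefly Doob's inequality, the ergodic theorem and the Skorokhod
embedding of a single distribution.
\end{abstract}

\section{Introduction and main results}

The purpose of this note is to simplify the proof of the two main
theorems of Dedecker, Gou\"ezel and Merlev\`ede (2012). They concern
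the following two families of maps.

\begin{defn}\label{UE}
We call $T:[0,1]\to[0,1]$ uniformly expanding when the following holds.
\begin{enumerate}
\item The interval $[0,1]$ splits into finitely or countably many
  intervals $I_n$, on each of which $T$ is strictly monotonic and
  extends to a $C^2$ function on $\overline{I_n}$.
\item One has $\inf|T'|>1$, $\sup |T''|/|T'|^2<\infty$ and
  $\inf_n|T(I_n)|>0$.
\item There is exactly one absolutely continuous invariant probability
  $\nu$. It is mixing, and its density $h$ is bounded away from zero on
  its support.
\end{enumerate}
\end{defn}

\begin{defn}
Let $\gamma\in(0,1)$. A generalized Pomeau-Manneville (GPM) map of
parameter $\gamma$ is a topologically transitive map of $[0,1]$ with
finitely many branches, defined on intervals $(y_k,y_{k+1})$ with
$0=y_0<\dots<y_d=1$, and extending to $C^1$ functions $T_{(k)}$ on
$[y_k,y_{k+1}]$ such that:
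\begin{enumerate}
\item for $k\geq1$, $T_{(k)}$ is $C^2$ and $|T_{(k)}'|>1$;
\item on $(0,y_1]$, $T_{(0)}$ is $C^2$ and $T_{(0)}'>1$, while $0$ is a
  fixed point with $T_{(0)}'(0)=1$ and $T_{(0)}''(x)\sim cx^{\gamma-1}$
  as $x\to0$, for some $c>0$.
\end{enumerate}
\end{defn}

A GPM map also has a unique absolutely continuous invariant probability
$\nu$, which is ergodic (see Zweim\"uller (1998), and Section 1.1 of
Dedecker, Gou\"ezel and Merlev\`ede (2010)). The observables are built
from \emph{monotonic pieces}, by which we mean functions that are
monotonic on an interval and vanish outside it.

\begin{defn}
For $M>0$, $\Mon_2(M,\nu)$ is the set of monotonic pieces $u$ with
$\nu(u^2)\leq M^2$. A tail function is a nonincreasing right continuous
$H:\R_+\to[0,1]$ with $\int_0^\infty tH(t)\,dt<\infty$, and
$\Mon(H,\nu)$ is the set of monotonic pieces $u$ with
$\nu(|u|>t)\leq H(t)$ for all $t\geq0$. If $\M$ is one of these sets,
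$\co\M$ consists of the finite sums $\sum a_\ell f_\ell$ with
$f_\ell\in\M$ and $\sum|a_\ell|\leq1$, and $\M^c$ is the closure of
$\co\M$ in $\LL^1(\nu)$.
\end{defn}

We write $\bar u=u-\nu(u)$ and $S_nu=\sum_{i=0}^{n-1}u\circ T^i$. The
next two statements are Theorems 1.5 and 1.6 of Dedecker, Gou\"ezel and
Merlev\`ede (2012).

\begin{thm}\label{thmUE}
Assume that $T$ is uniformly expanding, and let $f\in\Mon_2^c(M,\nu)$
for some $M>0$. Then the series
\begin{equation}\label{var}
\sigma^2=\nu(\bar f^{\,2})+2\sum_{k\geq1}\nu(\bar f\cdot f\circ T^k)
\end{equation}
is absolutely convergent, its sum is nonnegative, and the following
holds.
\begin{enumerate}
\item Under $\nu$, the processes
  $\{n^{-1/2}S_{[(n-1)t]+1}\bar f,\ t\in[0,1]\}$ converge in law, for
  the Skorokhod topology, to $\sigma$ times a standard Brownian motion.
\item For some constant $A$,
\[
\sum_{n\geq3}\frac1n\,\nu\Big(\max_{1\leq k\leq n}|S_k\bar f|
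\geq A\sqrt{n\log\log n}\Big)<\infty .
\]
\item On an extension of $([0,1],\nu)$, there are i.i.d.\ variables
  $(Z_i)_{i\geq0}$ of law $\mathcal N(0,\sigma^2)$ such that
\[
S_n\bar f-\sum_{i=0}^{n-1}Z_i=o(\sqrt{n\log\log n})
\quad\text{almost surely.}
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thmGPM}
Assume that $T$ is a GPM map of parameter $\gamma\in(0,1/2)$, and that
the tail function $H$ satisfies
\begin{equation}\label{tail}
\int_0^\infty t\,H(t)^{\frac{1-2\gamma}{1-\gamma}}\,dt<\infty .
\end{equation}
Then all the conclusions of Theorem~\ref{thmUE} hold for every
$f\in\Mon^c(H,\nu)$.
\end{thm}

In the original proof, Item 3 is deduced from Item 2. One approximates
$f$ by functions of bounded variation, applies the strong approximation
theorem of Merlev\`ede and Rio (2012) to each of them, and glues the
Gaussian sequences by a diagonal argument. For uniformly expanding maps,
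this requires an integral representation of the elements of
$\Mon_2^c(M,\nu)$, and Item 2 rests on a martingale exponential
inequality and on long fourth moment computations starting from Wu and
Zhao (2008). For GPM maps, Items 1 and 2 are taken from Dedecker,
Gou\"ezel and Merlev\`ede (2010), where Item 2 comes from a Fuk-Nagaev
inequality proved by blocking.

The closest later work is that of Cuny and Merlev\`ede (2015). They
prove an almost sure invariance principle for reverse martingales, using
the embedding of Scott and Huggins (1983), and point out that it gives
Item 3 of Theorem~\ref{thmUE} through a martingale approximation. This
does not give Item 2. Moreover, for GPM maps the transfer function in
the decomposition of Gordin (1969) need not be square integrable, so the
coboundary requires a separate argument. For the associated Markov
chain, Dedecker, Gou\"ezel and Merlev\`ede (2010) control it by
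combining their maximal inequality with a result of Voln\'y and Samek
(2000).

\bigskip

Our proof also follows the martingale route, and relies on two
observations about the Poisson equation $g-Kg=\bar f$, where $K$ is the
transfer operator.
\begin{itemize}
\item If $g$ and $\bar fg$ are merely integrable, then the martingale
  part of $\bar f$ is square integrable and the coboundary is
  $o(\sqrt n)$ almost surely. Both facts come from applying a convex
  function to $g$. Items 1 and 3 are thus obtained from a single
  martingale, with no use of Item 2.
\item Every positive function $\psi$ generates a multiplicative
  martingale. Item 2 follows from Doob's inequality for two such
  functions: the first one solves the Poisson equation for a truncation
  of $f$, and the second one absorbs the quadratic error made by the
  first. No conditional variance has to be estimated.
\end{itemize}
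We quote no limit theorem for the maps or for martingales. The dynamics
enters through ergodicity and through the estimates \eqref{gap} and
\eqref{poly} for $K$ on functions of bounded variation, which also
underlie the original proof.

The note is organized as follows. Section~\ref{secmart} contains the
martingale approximation. In Section~\ref{secasip} we couple the
martingale with a Gaussian sequence. Section~\ref{seclil} gives the
maximal inequality, and reduces both theorems to two conditions on the
class of observables. These are checked in Sections~\ref{secUE}
and~\ref{secGPM}.

\section{Martingale approximation under an
\texorpdfstring{$\LL^1$}{L1} condition}\label{secmart}

In Sections \ref{secmart} to \ref{seclil}, $T$ is any measurable map of
$[0,1]$ with an ergodic invariant probability $\nu$. The transfer
operator is defined on $\LL^1(\nu)$ by $\nu(Ku\cdot v)=\nu(u\cdot
v\circ T)$ for bounded $v$. It is positive, preserves $\nu$ and the
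constants, and satisfies $K(u\circ T)=u$. The $\sigma$-algebras
$\G_i=\sigma(T^i)$ decrease, and
\begin{equation}\label{cond}
\E(u\circ T^i\,|\,\G_{i+1})=(Ku)\circ T^{i+1}.
\end{equation}
Accordingly, our martingales and submartingales are read from index $n$
down to index $0$.

\begin{prop}\label{mart}
Let $f\in\LL^2(\nu)$ and $g\in\LL^1(\nu)$ satisfy $f=g-Kg$ and
$fg\in\LL^1(\nu)$. Put $m=g-(Kg)\circ T$. Then $Km=0$,
\[
\nu(m^2)=2\nu(fg)-\nu(f^2),\qquad\text{and}\qquad
S_nf-S_nm=o(\sqrt n)\quad\text{almost surely.}
\]
\end{prop}

The assumption on $fg$ is in the spirit of the criterion of Dedecker and
Rio (2000). Other sufficient conditions are due to Esseen and Janson
(1985) for the square integrability of $m$, and to Voln\'y and Samek
(2000) and Giraudo (2016) for the negligibility of a coboundary.

\begin{proof}
Let $\chi=Kg=g-f$. Clearly $Km=0$ and $S_nf-S_nm=\chi\circ T^n-\chi$.

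For $\lambda>0$, define $\Phi_\lambda$ by
$\Phi_\lambda(0)=\Phi_\lambda'(0)=0$ and
$\Phi_\lambda''=2\,\I_{[-\lambda,\lambda]}$, so that
$|\Phi_\lambda'(x)|\leq2\min(|x|,\lambda)$. The Taylor remainder
\[
D_\lambda(x,y)=\Phi_\lambda(x)-\Phi_\lambda(y)-\Phi_\lambda'(y)(x-y)
=\int_y^x(x-s)\Phi_\lambda''(s)\,ds
\]
is nonnegative, and increases to $(x-y)^2$ as $\lambda\to\infty$. Since
$\nu(\Phi_\lambda'(\chi)\circ T\cdot m)=\nu(\Phi_\lambda'(\chi)Km)=0$,
we have
\[
\nu\big(D_\lambda(g,\chi\circ T)\big)
=\nu\big(\Phi_\lambda(g)-\Phi_\lambda(g-f)\big).
\]
The left side tends to $\nu(m^2)$ by monotone convergence. On the right,
the integrand is dominated by $2|f|(|g|+|f|)$ and tends to $2fg-f^2$.
This gives the value of $\nu(m^2)$.

Next, let $u=(|g|-\lambda)_+$ and $r=|f|\I_{|g|>\lambda}$. Then
$u\leq Ku+r$. Indeed, this is clear where $|g|\leq\lambda$, and
elsewhere
\[
Ku\geq|Kg|-\lambda\geq|g|-|f|-\lambda=u-r .
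\]
By \eqref{cond}, the variables $u\circ T^k+\sum_{i=k+1}^nr\circ T^i$,
$k=n,\dots,0$, therefore form a nonnegative submartingale. Doob's
inequality yields
\[
\nu\Big(\max_{0\leq k\leq n}|g|\circ T^k>2\lambda\Big)
\leq\frac{\nu(|g|)+n\,\nu(|f|\I_{|g|>\lambda})}{\lambda}.
\]
Fix $\delta>0$, and take $n=4^j$ and $\lambda=\delta2^j$. Since
$\sum_{j\geq0}2^j\I_{\delta2^j<|g|}\leq2|g|/\delta$, the sum over $j$ of
the right sides is at most $2\delta^{-1}\|g\|_1+2\delta^{-2}\|fg\|_1$.
By the Borel-Cantelli lemma, $g\circ T^n=o(\sqrt n)$ almost surely. The
same is true of $f\circ T^n$ because $f\in\LL^2(\nu)$, and hence of
$\chi\circ T^n$.
\end{proof}

\section{Strong invariance principle for reverse martingales}
\label{secasip}

The almost sure part of the next proposition is contained in Corollary
2.5 of Cuny and Merlev\`ede (2015). We give a direct proof, which also
yields the weak invariance principle. It is the embedding argument of
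Strassen (1964) with stationary stopping times, run backwards inside
each dyadic block.

\begin{prop}\label{embed}
Let $m\in\LL^2(\nu)$ satisfy $Km=0$, and let $\sigma^2=\nu(m^2)$. On an
extension of $([0,1],\nu)$, there are i.i.d.\ variables $(Z_i)_{i\geq0}$
of law $\mathcal N(0,\sigma^2)$ such that
\[
\Delta_n=\max_{1\leq k\leq n}\Big|S_km-\sum_{i=0}^{k-1}Z_i\Big|
\]
satisfies $\Delta_n=o(\sqrt{n\log\log n})$ almost surely, and
$\E(\Delta_n)=o(\sqrt n)$.
\end{prop}

\begin{proof}
We use two classical facts.
\begin{itemize}
\item \emph{Skorokhod embedding.} For each centered law $\mu$ with finite
  variance, there is a stopping time $\tau_\mu(B)$ of a standard
  Brownian motion $B$ such that $B(\tau_\mu)$ has law $\mu$ and
  $\E(\tau_\mu)=\int x^2d\mu(x)$. We take the one of Dubins (1968). It
  is a limit of successive exit times from intervals whose endpoints are
  conditional means of $\mu$, so it is measurable in $(\mu,B)$.
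\item \emph{Transfer} (Kallenberg (2002), Theorem 6.10). If $\xi$ and
  $\xi'$ have the same law, $\eta'$ takes values in a Polish space, and
  $U$ is uniform on $[0,1]$ and independent of $\xi$, then some
  measurable function $\eta$ of $(\xi,U)$ gives $(\xi,\eta)$ the law of
  $(\xi',\eta')$.
\end{itemize}
Let $\mu(y)$ be the conditional law of $m$ given $T=y$. For almost every
$y$, it has finite variance, and it is centered since $Km=0$. If $Y$ has
law $\nu$ and is independent of $B$, then $(Y,B(\tau_{\mu(Y)}))$ has the
law of $(Tx,m(x))$. By transfer, there is a measurable $F$ such that
$F(x,U)$ is a Brownian motion, independent of $Tx$, whose value at its
stopping time $\tau_{\mu(Tx)}$ is $m(x)$.

Extend $([0,1],\nu)$ by an independent sequence $(U_i)_{i\geq0}$ of
i.i.d.\ uniform variables, and set
\[
B_i=F(T^ix,U_i),\qquad \tau_i=\tau_{\mu(T^{i+1}x)}(B_i),\qquad
\HH_i=\sigma(T^ix,U_i,U_{i+1},\dots).
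\]
Then $B_i(\tau_i)=m\circ T^i$, and $(B_i,\tau_i)$ is $\HH_i$-measurable.
Given $\HH_{i+1}$, $B_i$ is a Brownian motion and $\tau_i$ is a stopping
time of it. The product of $T$ with a Bernoulli shift is ergodic, so the
ergodic theorem gives
\begin{equation}\label{birk}
\frac1n\sum_{i=0}^{n-1}\tau_i\longrightarrow\E(\tau_0)=\sigma^2
\quad\text{almost surely.}
\end{equation}

Fix $j\geq0$, and let $l=2^j-1$ and $l'=2^{j+1}-1$. We join the paths
$B_{l'-1},\dots,B_l$ in this order, by setting $W^{(l)}=B_l$ and
\[
W^{(i)}(t)=B_i(t\wedge\tau_i)+W^{(i-1)}\big((t-\tau_i)_+\big),
\qquad l<i<l'.
\]
By induction, $W^{(i)}$ is a Brownian motion independent of $\HH_{i+1}$.
Indeed, if this holds for $i-1$, then $B_i$ and $W^{(i-1)}$ are
independent Brownian motions given $\HH_{i+1}$, and the strong Markov
property applies at time $\tau_i$. Thus $W_j=W^{(l'-1)}$ is independent
of $\HH_{l'}$, and it is $\HH_l$-measurable. It follows that
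$W_0,W_1,\dots$ are independent Brownian motions. The variables
\[
Z_i=W_j\big(\sigma^2(l'-i)\big)-W_j\big(\sigma^2(l'-i-1)\big),
\qquad l\leq i<l',\quad j\geq0,
\]
are therefore i.i.d.\ of law $\mathcal N(0,\sigma^2)$. For
$l\leq k\leq l'$,
\begin{equation}\label{diff}
\sum_{i=k}^{l'-1}(m\circ T^i-Z_i)
=W_j\Big(\sum_{i=k}^{l'-1}\tau_i\Big)-W_j\big(\sigma^2(l'-k)\big).
\end{equation}

Let $D_j$ be the maximum over $k$ of the absolute value of \eqref{diff}.
Let $\delta_j2^j$ be the maximum over $k$ of the distance between the
two times on its right side. By \eqref{birk}, $\delta_j\to0$ almost
surely. If $\delta_j\leq\delta$, then for each $k$ the two times lie in a
common interval $[p\delta2^j,(p+2)\delta2^j]$, where $p$ is an integer
in $[0,\sigma^2/\delta]$. The bound
$\p(\sup_{[0,t]}|B|>z)\leq2e^{-z^2/(2t)}$ then gives, for all
$\delta,y>0$,
\[
\p\big(\delta_j\leq\delta,\ D_j>y2^{j/2}\big)
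\leq2(1+\sigma^2/\delta)\,e^{-y^2/(16\delta)} .
\]
For $y=6\sqrt{\delta\log j}$, the right side is summable in $j$. As
$\delta$ is arbitrary, $D_j=o(\sqrt{2^j\log j})$ almost surely. Fixing
$y$ instead and taking $\delta$ small, we see that $2^{-j/2}D_j\to0$ in
probability. This convergence also holds in $\LL^1$, since
$\|D_j\|_2\leq4\sigma2^{j/2}$ by Doob's inequality. Both claims now
follow from $\Delta_n\leq2\sum_{j\leq\log_2n}D_j$.
\end{proof}

\begin{cor}\label{items13}
Let $f\in\LL^1(\nu)$ satisfy
$\sum_{n\geq0}\big(\|K^n\bar f\|_1+\|\bar fK^n\bar f\|_1\big)<\infty$.
Then \eqref{var} converges absolutely, $\sigma^2\geq0$, and Items 1 and
3 of Theorem~\ref{thmUE} hold.
\end{cor}

\begin{proof}
The term $n=0$ shows that $f\in\LL^2(\nu)$. Since
$\nu(\bar f\cdot f\circ T^n)=\nu(\bar fK^n\bar f)$, the series
\eqref{var} converges absolutely. Proposition~\ref{mart} applies to
$\bar f$ and $g=\sum_{n\geq0}K^n\bar f$, and gives
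$\nu(m^2)=2\nu(\bar fg)-\nu(\bar f^{\,2})=\sigma^2$. Together with
Proposition~\ref{embed}, it shows that
$\max_{k\leq n}|S_k\bar f-\sum_{i<k}Z_i|$ is $o(\sqrt{n\log\log n})$
almost surely and $o(\sqrt n)$ in probability. The first bound gives
Item 3. The second one gives Item 1, by Donsker's theorem for $(Z_i)$.
\end{proof}

\section{A bounded LIL from the Poisson equation}\label{seclil}

We start from a multiplicative martingale familiar from the work of
Donsker and Varadhan (1975).

\begin{lma}\label{DV}
Let $\psi$ be a measurable function with values in $[2/3,4/3]$, and let
$\Lambda=(\psi-K\psi)/\psi$. For all $n\geq1$ and $x>0$,
\[
\nu\Big(\max_{0\leq k\leq n}(S_n\Lambda-S_k\Lambda)>x\Big)\leq2e^{-x}.
\]
\end{lma}

\begin{proof}
By \eqref{cond}, the variables
\[
N_k=\prod_{i=k}^{n-1}\frac{\psi\circ T^i}{(K\psi)\circ T^{i+1}}
=\frac{(K\psi)\circ T^k}{(K\psi)\circ T^n}
\prod_{i=k}^{n-1}\frac{\psi}{K\psi}\circ T^i,\qquad k=n,\dots,0,
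\]
form a positive martingale of mean one. Since $1-z\leq-\log z$, we have
$e^\Lambda\leq\psi/K\psi$. Hence
$N_k\geq\frac12\exp(S_n\Lambda-S_k\Lambda)$, and Doob's inequality
concludes.
\end{proof}

Let $\|u\|$ be the infimum of $\sup|v|+\var(v)$ over the functions $v$
on $[0,1]$ equal to $u$ $\nu$-almost everywhere, where $\var$ is the
total variation. Let $\BV$ be the Banach space on which this norm is
finite. We have
\[
\|u\|_\infty\leq\|u\|,\qquad \|uv\|\leq\|u\|\,\|v\|,\qquad
\big\|\,|u|\,\big\|\leq\|u\|,\qquad \|\bar u\|\leq2\|u\| .
\]
For an integer $q\geq0$, put
\[
\kappa(q)=\sum_{0\leq n<q}\ \sup_{\|u\|\leq1}\|K^n\bar u\|,\qquad
\varepsilon(q)=\sup_{\|u\|\leq1}\|K^q\bar u\|_1,\qquad
R_qu=\sum_{0\leq n<q}K^n\bar u .
\]
We also allow $q=\infty$, with $\varepsilon(\infty)=0$. Whenever
$\kappa(q)<\infty$, $R_q$ solves the Poisson equation up to a small
error: for $u\in\BV$,
\begin{equation}\label{poisson}
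\|R_qu\|\leq\kappa(q)\|u\|,\qquad
\|\bar u-(I-K)R_qu\|_1\leq\varepsilon(q)\|u\| .
\end{equation}
We now apply $R_q$ twice. The idea of solving a second Poisson equation
for a quadratic term appears, for instance, in the secondary
decomposition of Korepanov, Kosloff and Melbourne (2018).

\begin{prop}\label{maxi}
Let $f\in\LL^1(\nu)$, and let $b\in\BV$ with $\nu(b)=0$. Let
$1\leq q\leq\infty$, $\lambda>0$ and $V\geq0$ be such that
$\kappa(q)<\infty$, $3\kappa(q)\|b\|\leq\lambda$ and
$\|bR_qb\|_1\leq V$. For all $n\geq1$ and $x>0$,
\[
\nu\Big(\max_{1\leq k\leq n}|S_kf|>6\lambda x+\frac{6nV}{\lambda}\Big)
\leq8e^{-x}
+\frac{n}{\lambda x}\big(\|f-b\|_1+3\varepsilon(q)\|b\|\big).
\]
\end{prop}

\begin{proof}
Set $g=R_qb$, $w=|bg|$ and $G=R_qw$. By \eqref{poisson},
$\|g\|\leq\lambda/3$, $\|w\|\leq\lambda\|b\|/3$ and
$\|G\|\leq\lambda^2/9$. Moreover, the errors $e_1=b-(I-K)g$ and
$e_2=\bar w-(I-K)G$ satisfy
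\[
\|e_1\|_1\leq\varepsilon(q)\|b\|,\qquad
\|e_2\|_1\leq\varepsilon(q)\lambda\|b\|/3 .
\]
The functions $\psi_1=1+g/\lambda$ and $\psi_2=1+2G/\lambda^2$ take
values in $[2/3,4/3]$. Let $\Lambda_i=(\psi_i-K\psi_i)/\psi_i$. Using
$1/\psi_1=1-g/(\lambda\psi_1)$, $3/4\leq1/\psi_i\leq3/2$ and
$\nu(w)\leq V$, we get
\begin{align*}
\lambda\Lambda_1&=\frac{b-e_1}{\psi_1}
\geq b-\frac{3w}{2\lambda}-\frac32|e_1|,\\
\lambda\Lambda_2&=\frac{2(w-\nu(w)-e_2)}{\lambda\psi_2}
\geq\frac{3w}{2\lambda}-\frac{3V}{\lambda}-\frac{3|e_2|}{\lambda}.
\end{align*}
The terms in $w$ cancel when these inequalities are added. Hence
\[
f\leq\lambda(\Lambda_1+\Lambda_2)+\frac{3V}{\lambda}+r,
\qquad\text{where}\quad r=|f-b|+\frac32|e_1|+\frac3\lambda|e_2| .
\]
Note that $\|r\|_1\leq\|f-b\|_1+3\varepsilon(q)\|b\|$. Replacing $(f,b)$
by $(-f,-b)$ gives a similar bound for $-f$, with the same $r$.

Apply Lemma~\ref{DV} to the two functions $\psi_i$ in each of the two
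cases, and Markov's inequality to the event $\{S_nr>\lambda x\}$.
Outside a set of measure at most $8e^{-x}+n\|r\|_1/(\lambda x)$, we
obtain
\[
|S_nf-S_kf|\leq3\lambda x+3nV/\lambda\qquad\text{for all }0\leq k\leq n.
\]
Since $|S_kf|\leq|S_nf-S_0f|+|S_nf-S_kf|$, the result follows.
\end{proof}

Let now $\M$ be $\Mon_2(M,\nu)$ or $\Mon(H,\nu)$. Replacing $M$ by
$\max(M,1)$ and $H$ by $\max(H,\I_{[0,1)})$, which enlarges $\M$ and
preserves \eqref{tail}, we assume from now on that $\M$ contains the
constant function $1$.

For $u\in\M$ and $t>0$, the truncation $u^{[t]}=\max(-t,\min(u,t))$
belongs to $\M$, and $\|u^{[t]}\|\leq5t$. For $f\in\co\M$, fix a
representation $f=\sum a_\ell f_\ell$, and put
\[
f_{(t)}=\sum a_\ell f_\ell^{[t]},\qquad
H_f(s)=\sum|a_\ell|\,\nu(|f_\ell|>s).
\]
Then
\begin{equation}\label{trunc}
f_{(t)}\in\co\M,\qquad\|f_{(t)}\|\leq5t,\qquad
\|f-f_{(t)}\|_1\leq\int_t^\infty H_f(s)\,ds .
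\end{equation}
The last term in Proposition~\ref{maxi} will be controlled by the
nonincreasing function
\[
E_f(\lambda)=\inf\Big\{\int_t^\infty H_f(s)\,ds+t\,\varepsilon(q)\ :\
t>0,\ 1\leq q\leq\infty,\ t\,\kappa(q)\leq\lambda\Big\}.
\]

\begin{prop}\label{crit}
Assume that
\begin{gather}
\sup_{u,v\in\M}\ \sum_{n\geq0}\|vK^n\bar u\|_1<\infty,\label{A}\\
\sup_{f\in\co\M}\ \int_0^\infty E_f(\lambda)\,d\lambda<\infty.\label{B}
\end{gather}
Then all the conclusions of Theorem~\ref{thmUE} hold for every
$f\in\M^c$.
\end{prop}

\begin{proof}
The sum in \eqref{A} is a seminorm in each of $u$ and $v$. By Fatou's
lemma, it is also lower semicontinuous on $\LL^1(\nu)\times\LL^1(\nu)$.
Hence \eqref{A} extends to $u,v\in\M^c$. Since $1\in\M$ and $\M^c$ is
bounded in $\LL^1(\nu)$, there is a constant $V$ such that
\begin{equation}\label{V}
\sum_{n\geq0}\big(\|K^n\bar u\|_1+\|\bar uK^n\bar u\|_1\big)\leq V
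\qquad\text{for all }u\in\M^c.
\end{equation}
By Corollary~\ref{items13}, only Item 2 remains to be proved.

Suppose first that $f\in\co\M$. As in Dedecker, Gou\"ezel and
Merlev\`ede (2012), we work at the level $\lambda_n=\sqrt{n/\log\log n}$.
Let $t$ and $q$ satisfy $t\kappa(q)\leq\lambda_n/30$, and let
$b=f_{(t)}-\nu(f_{(t)})$. By \eqref{trunc} and \eqref{V}, we have
$\|b\|\leq10t$, $\|bR_qb\|_1\leq V$ and
$\|\bar f-b\|_1\leq2\int_t^\infty H_f$. Apply Proposition~\ref{maxi} to
$\bar f$, with $\lambda=\lambda_n$ and $x=2\log\log n$, and take the
infimum over $t$ and $q$. This gives
\[
p_n(f):=\nu\Big(\max_{1\leq k\leq n}|S_k\bar f|
>(12+6V)\sqrt{n\log\log n}\Big)
\leq\frac{8}{(\log n)^2}+15\lambda_nE_f(\lambda_n/30).
\]
Since $\lambda_n-\lambda_{n-1}\sim\lambda_n/(2n)$ and $E_f$ is
nonincreasing, comparison with an integral yields
\[
\sum_{n\geq3}\frac{p_n(f)}n
\leq C\Big(1+\int_0^\infty E_f(\lambda)\,d\lambda\Big)
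\]
for an absolute constant $C$. By \eqref{B}, this is bounded uniformly
over $\co\M$.

Finally, if $f_L\in\co\M$ converges to $f$ in $\LL^1(\nu)$, then
$p_n(f)\leq\liminf_Lp_n(f_L)$ for each $n$, because the inequality
defining $p_n$ is strict. By Fatou's lemma, $\sum p_n(f)/n<\infty$ for
every $f\in\M^c$. Thus Item 2 holds with $A=13+6V$.
\end{proof}

\section{Proof of Theorem~\ref{thmUE} on uniformly expanding maps}
\label{secUE}

Let $\mathcal L$ be the transfer operator of $T$ with respect to
Lebesgue measure. Under Definition~\ref{UE}, it has a spectral gap on
functions of bounded variation (Rychlik (1983); see also Broise (1996)).
More precisely, up to Lebesgue null sets, $h$ has bounded variation, and
there are $C>0$ and $\rho\in(0,1)$ such that
\[
\sup|\mathcal L^nv|+\var(\mathcal L^nv)
\leq C\rho^n\big(\sup|v|+\var(v)\big)
\qquad\text{whenever }\int_0^1v(x)\,dx=0 .
\]
If $c>0$ is a lower bound for $h$ on its support, then
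$K^n\bar u=\mathcal L^n(h\bar u)/\max(h,c)$ $\nu$-almost everywhere, and
$1/\max(h,c)$ has bounded variation. Hence, for some $C_0>0$,
\begin{equation}\label{gap}
\|K^n\bar u\|\leq C_0\rho^n\|u\|\qquad\text{for all }u\in\BV,\ n\geq0 .
\end{equation}
Let $\M=\Mon_2(M,\nu)$. We check the two conditions of
Proposition~\ref{crit}.

For \eqref{A}, we need a case of the covariance inequality of Dedecker
(2004), which can be proved directly as follows. Let $u\in\M$ and
$\eta=5C_0\rho^n$. By \eqref{gap},
$|K^nu^{[t]}-\nu(u^{[t]})|\leq\eta t$, so that
\[
\nu\big((|K^n\bar u|-\eta t)_+\big)\leq2\|u-u^{[t]}\|_1
=2\,\nu\big((|u|-t)_+\big).
\]
Integrating over $t>0$ gives $\|K^n\bar u\|_2^2\leq2\eta\|u\|_2^2$. By
the Cauchy-Schwarz inequality,
$\|vK^n\bar u\|_1\leq M^2\sqrt{10C_0\rho^n}$ for all $u,v\in\M$, and
\eqref{A} follows.

For \eqref{B}, note that $\kappa(\infty)<\infty$ by \eqref{gap}.
Choosing $q=\infty$ and $t=\lambda/\kappa(\infty)$ in the definition of
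$E_f$, we get
\[
\int_0^\infty E_f(\lambda)\,d\lambda
\leq\kappa(\infty)\int_0^\infty sH_f(s)\,ds
\leq\frac{\kappa(\infty)M^2}2 .
\]
The theorem is proved. \qed

\section{Proof of Theorem~\ref{thmGPM} on GPM maps}\label{secGPM}

Let $\beta=(1-\gamma)/\gamma$, so that $\beta>1$ and
$1-1/\beta=(1-2\gamma)/(1-\gamma)$. Propositions 1.15 and 1.16 of
Dedecker, Gou\"ezel and Merlev\`ede (2010) state that, for $u$ of
bounded variation with derivative $du$ of total mass $|du|$, for bounded
$\varphi$ and for $n\geq1$,
\[
|d(K^nu)|\leq C|du|,\qquad
|\nu(\bar u\cdot\varphi\circ T^n)|\leq Cn^{-\beta}|du|\,\|\varphi\|_\infty .
\]
Since $K$ contracts $\LL^\infty(\nu)$, it follows that, for some $C_0>0$
and all integers $q\geq0$,
\begin{equation}\label{poly}
\kappa(q)\leq C_0q,\qquad\varepsilon(q)\leq C_0(q+1)^{-\beta}.
\end{equation}
Let $\M=\Mon(H,\nu)$. Both conditions of Proposition~\ref{crit} will
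come from the identity
\begin{equation}\label{integral}
\int_0^\infty\min(z,y^{-\beta})\,dy=\frac{\beta}{\beta-1}\,z^{1-1/\beta},
\qquad z\geq0 .
\end{equation}
Below, $C$ denotes constants depending only on $C_0$ and $\beta$.

For \eqref{A}, we decompose along level sets, as in the covariance
inequality of Rio (1993). Given $u,v\in\M$, write
\[
|v|=\int_0^\infty\I_{|v|>s}\,ds,\qquad u=\int_0^\infty u_t\,dt,
\qquad\text{where }u_t=\sign(u)\I_{|u|>t}.
\]
Each $u_t$ is a monotonic piece bounded by $1$, so $\|u_t\|\leq5$. Using
in turn $|K^n\bar u_t|\leq2$, $\|\bar u_t\|_1\leq2H(t)$ and
\eqref{poly}, we find
\[
\|\I_{|v|>s}K^n\bar u_t\|_1\leq C\min\big(H(s),H(t),(n+1)^{-\beta}\big).
\]
Sum over $n$ with the help of \eqref{integral}, and integrate in $s$ and
$t$. This gives
\[
\sum_{n\geq0}\|vK^n\bar u\|_1
\leq C\int_0^\infty\!\!\int_0^\infty H(\max(s,t))^{1-1/\beta}\,ds\,dt
=2C\int_0^\infty tH(t)^{1-1/\beta}\,dt,
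\]
which is finite by \eqref{tail}.

For \eqref{B}, let $f\in\co\M$, so that $H_f\leq H$. Given $\lambda>0$,
let
\[
t=\inf\{s>0:H(s)\leq(s/\lambda)^\beta\}.
\]
Since $H\leq1$ and $H=1$ on $[0,1)$, we have $0<t\leq\lambda$. The
minimum of $H(s)$ and $(s/\lambda)^\beta$ equals $(s/\lambda)^\beta$ for
$s<t$, and $H(s)$ for $s>t$. Take $q=[\lambda/t]\geq1$. By \eqref{poly},
$t\kappa(q)\leq C_0\lambda$ and
\[
t\,\varepsilon(q)\leq C_0\,t\,(t/\lambda)^\beta
=C_0(\beta+1)\int_0^t(s/\lambda)^\beta\,ds .
\]
Therefore
\[
E_f(C_0\lambda)\leq C\int_0^\infty\min\big(H(s),(s/\lambda)^\beta\big)\,ds .
\]
Integrating in $\lambda$, and using \eqref{integral} after the
substitution $\lambda=sy$, we obtain
\[
\int_0^\infty E_f(\lambda)\,d\lambda
\leq C\int_0^\infty sH(s)^{1-1/\beta}\,ds .
\]
This bound is finite by \eqref{tail} and does not depend on $f$, which
completes the proof. \qed

\begin{thebibliography}{99}

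\bibitem{Br} Broise, A. (1996). Transformations dilatantes de
l'intervalle et th\'eor\`emes limites. \emph{Ast\'erisque} {\bf 238},
1--109.

\bibitem{CM} Cuny, C. and Merlev\`ede, F. (2015). Strong invariance
principles with rate for ``reverse'' martingale differences and
applications. \emph{J. Theoret. Probab.} {\bf 28}, 137--183.
arXiv:1209.3677.

\bibitem{De} Dedecker, J. (2004). In\'egalit\'es de covariance.
\emph{C. R. Math. Acad. Sci. Paris} {\bf 339}, 503--506.

\bibitem{DGM10} Dedecker, J., Gou\"ezel, S. and Merlev\`ede, F. (2010).
Some almost sure results for unbounded functions of intermittent maps
and their associated Markov chains. \emph{Ann. Inst. H. Poincar\'e
Probab. Statist.} {\bf 46}, 796--821. arXiv:0907.1403.

\bibitem{DGM12} Dedecker, J., Gou\"ezel, S. and Merlev\`ede, F. (2012).
The almost sure invariance principle for unbounded functions of
expanding maps. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 9},
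141--163. arXiv:1108.5292.

\bibitem{DR} Dedecker, J. and Rio, E. (2000). On the functional central
limit theorem for stationary processes. \emph{Ann. Inst. H. Poincar\'e
Probab. Statist.} {\bf 36}, 1--34.

\bibitem{DV} Donsker, M. D. and Varadhan, S. R. S. (1975). Asymptotic
evaluation of certain Markov process expectations for large time, I.
\emph{Comm. Pure Appl. Math.} {\bf 28}, 1--47.

\bibitem{Du} Dubins, L. E. (1968). On a theorem of Skorohod. \emph{Ann.
Math. Statist.} {\bf 39}, 2094--2097.

\bibitem{EJ} Esseen, C.-G. and Janson, S. (1985). On moment conditions
for normed sums of independent variables and martingale differences.
\emph{Stochastic Process. Appl.} {\bf 19}, 173--182.

\bibitem{Gi} Giraudo, D. (2016). Integrability conditions on coboundary
and transfer function for limit theorems. \emph{ALEA Lat. Am. J. Probab.
Math. Stat.} {\bf 13}. arXiv:1505.05763.

\bibitem{Go} Gordin, M. I. (1969). The central limit theorem for
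stationary processes. \emph{Dokl. Akad. Nauk SSSR} {\bf 188}, 739--741.

\bibitem{Ka} Kallenberg, O. (2002). \emph{Foundations of Modern
Probability}, second edition. Springer, New York.

\bibitem{KKM} Korepanov, A., Kosloff, Z. and Melbourne, I. (2018).
Martingale-coboundary decomposition for families of dynamical systems.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 35}, 859--885.
arXiv:1608.01853.

\bibitem{MR} Merlev\`ede, F. and Rio, E. (2012). Strong approximation of
partial sums under dependence conditions with application to dynamical
systems. \emph{Stochastic Process. Appl.} {\bf 122}, 386--417.

\bibitem{Ri} Rio, E. (1993). Covariance inequalities for strongly mixing
processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 29},
587--597.

\bibitem{Ry} Rychlik, M. (1983). Bounded variation and invariant
measures. \emph{Studia Math.} {\bf 76}, 69--80.

\bibitem{SH} Scott, D. J. and Huggins, R. M. (1983). On the embedding of
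processes in Brownian motion and the law of the iterated logarithm for
reverse martingales. \emph{Bull. Austral. Math. Soc.} {\bf 27},
443--459.

\bibitem{St} Strassen, V. (1964). An invariance principle for the law of
the iterated logarithm. \emph{Z. Wahrsch. Verw. Gebiete} {\bf 3},
211--226.

\bibitem{VS} Voln\'y, D. and Samek, P. (2000). On the invariance
principle and the law of iterated logarithm for stationary processes. In
\emph{Mathematical Physics and Stochastic Analysis (Lisbon, 1998)},
424--438. World Scientific.

\bibitem{WZ} Wu, W. B. and Zhao, Z. (2008). Moderate deviations for
stationary processes. \emph{Statist. Sinica} {\bf 18}, 769--782.

\bibitem{Zw} Zweim\"uller, R. (1998). Ergodic structure and invariant
densities of non-Markovian interval maps with indifferent fixed points.
\emph{Nonlinearity} {\bf 11}, 1263--1276.

\end{thebibliography}

\end{document}
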